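\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\baselineskip=17pt

\title[Lattice points in hyperbolic three-space]{Large oscillations in the lattice point problem in hyperbolic three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E(X)$ be the error term in the hyperbolic lattice point problem for the Picard group. We prove that $E(X)=\Omega_\pm\big(X(\log X)^{1-\varepsilon}\big)$ for every $\varepsilon>0$, and that such values occur in every large dyadic interval. Earlier omega results in dimension three, which go back to Phillips and Rudnick, exceed $X$ only by a power of $\log\log X$. A random model suggests that the exponent $1$ cannot be increased. We also treat integer points on the quadrics $x^2+y^2+z^2-\ell n^2=m$, which gives values of the same size for certain cocompact groups.
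\end{abstract}

\maketitle

\section{Introduction}

The Picard group $\Gamma=\mathrm{PSL}(2,\Z[i])$ acts with finite covolume on hyperbolic three-space $\mathbb{H}^3$. Let $\rho$ be the hyperbolic distance, and let $\mathsf{j}=(0,0,1)$ in the upper half-space model. If $\gamma\in\Gamma$ has entries $a,b,c,d$, then $2\cosh\rho(\mathsf j,\gamma\mathsf j)=|a|^2+|b|^2+|c|^2+|d|^2$. The lattice point problem for $\Gamma$ asks for the size of the error term in
\begin{equation}\label{Eq:DefE}
N(X):=\big|\{\gamma\in\Gamma:\ 2\cosh\rho(\mathsf j,\gamma\mathsf j)\le X\}\big|
=\frac{\pi X^2}{2\vol(\Gamma\backslash\mathbb{H}^3)}+E(X).
\end{equation}
The work of Lax and Phillips \cite{LP} gives $E(X)\ll X^{3/2+\ep}$, while square-root cancellation would mean that $E(X)\ll X^{1+\ep}$.

Lower bounds for such error terms were found by Phillips and Rudnick \cite{PR}. For cocompact or congruence groups acting on the hyperbolic plane, they showed that the error is $\Omega\big(X^{1/2}(\log\log X)^{1/4-\ep}\big)$. In dimension three, the corresponding bound has size
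\begin{equation}\label{Eq:PR}
X(\log\log X)^{1/3-\ep}.
\end{equation}
Chatzakos \cite{Ch} later considered pairs of distinct points in the plane, and Katsivelos \cite{Kats} obtained omega results for the mean and the second moment of the normalized error in dimension at least three. These arguments apply Dirichlet's approximation theorem to the spectral expansion of the error. That expansion oscillates in the variable $\log X$, so they gain at most a power of $\log\log X$.

In dimension at least four, Phillips and Rudnick observed that for some arithmetic groups the jumps of the counting function already exceed the square root of the main term by a power of $X$. Dimension three is the borderline case. Here the jumps of $N(X)$ are essentially class numbers, and under the generalized Riemann hypothesis they are $O\big(X(\log\log X)^2\big)$. To our knowledge, it was not known whether $E(X)/X$ is bounded by a power of $\log\log X$. We show that it is not, in either direction.

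\begin{thm}\label{Thm:Main}
Let $\ep>0$. For all sufficiently large $X$ we have
$$
\max_{X\le x\le 2X}E(x)\ge X(\log X)^{1-\ep}
\quad\text{and}\quad
\inf_{X\le x\le 2X}E(x)\le -X(\log X)^{1-\ep}.
$$
\end{thm}

We expect the exponent $1$ to be optimal, for the following heuristic reason. As a function of $x$, the ratio $E(x)/x$ has an oscillation of frequency $1/q$ for each $q$ up to a power of $X$, and its amplitude is a Kloosterman sum divided by $q$. This suggests modelling $E(x)/x$ by a Gaussian with variance of order $\log X$. The largest of $X$ such variables has order $\log X$. Theorem \ref{Thm:Main} falls short of this prediction by a factor $(\log X)^{o(1)}$, and we prove no new upper bound.

Our proof works with these rational frequencies rather than with the spectrum of the Laplacian. A classical way to align many frequencies is to average against a product of non-negative trigonometric polynomials, as with Riesz products or in the localized Kronecker theorem of Gonek and Montgomery \cite{GM}. We use one factor for each of about $(\log X)^{1-\ep}$ ranges of $q$. This product is far too long to be expanded. We therefore let its factors bias the successive steps of a random walk with decreasing step lengths, in the spirit of Jones's construction of large values of Bloch functions \cite{Jo}. The difficulty is that the early biases might lead the walk to places where the later factors have no effect. We prevent this by arranging the biased steps along a Cantor set of scales, whose gaps allow the walk to mix.

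The same construction applies to other quadrics. Let $r_3(k)$ be the number of representations of $k$ as a sum of three squares. Fix integers $\ell\ge1$ and $m\ne0$ such that
\begin{equation}\label{Eq:Quadric}
x^2+y^2+z^2-\ell n^2=m
\end{equation}
has a solution in integers. There is a constant $c_{\ell,m}>0$ for which
$$
R_{\ell,m}(X):=\sum_{1\le n\le X}r_3(\ell n^2+m)-c_{\ell,m}X^2=o(X^2).
$$

\begin{thm}\label{Thm:Main2}
Let $\ell$ and $m$ be as above, and let $\ep>0$. For all sufficiently large $X$ there are integers $X_1,X_2\in[X,2X]$ with $|X_1-X_2|\le X^{\ep}$ and
$$
R_{\ell,m}(X_1)-R_{\ell,m}(X_2)\ge X(\log X)^{1-\ep}.
$$
In particular, $R_{\ell,m}(X)=\Omega\big(X(\log X)^{1-\ep}\big)$.
\end{thm}

When $m=-\ell$, the sheet $n>0$ of \eqref{Eq:Quadric} is a model of $\mathbb{H}^3$ in which $n$ is the hyperbolic cosine of the distance to $(0,0,0,1)$. Its integer points form finitely many orbits under the group $\Gamma_\ell$ of integral automorphisms of the sheet, and $\Gamma_\ell$ is cocompact if $\ell\equiv7\pmod 8$. For small $\ep$, the secondary main terms arising from small eigenvalues change by $o(X)$ between $X_1$ and $X_2$. Hence, for at least one of the orbits, the error in the lattice point problem for $\Gamma_\ell$ is $\Omega\big(X(\log X)^{1-\ep}\big)$, even after those terms are removed.

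\section{Preliminary results}

We write $e(t)=e^{2\pi it}$, and $\tau$ for the divisor function. The mean value of a periodic function $T$ on $\Z$ is denoted by $\langle T\rangle$. A \emph{step of length $H$} is a random variable $U$ which is uniform on $\{1,\dots,H\}$. We put $\mu_H(\xi)=\Ex\, e(\xi U)$, so that
\begin{equation}\label{Eq:Mu}
|\mu_H(\xi)|\le\min\big(1,(H|\xi|)^{-1}\big)\qquad(|\xi|\le 1/2).
\end{equation}
We fix $\ell$ and $m$ as in \eqref{Eq:Quadric}, and a positive function $w$ on $\Z$ of period $2$. Implied constants may depend on $\ell$, $m$ and $w$.

\subsection{The singular series along a quadratic polynomial}
Let $\G(b;q)=\sum_{x\bmod q}e(bx^2/q)$ and
$$
A_q(k)=\frac1{q^3}\sum_{\substack{b\bmod q\\ (b,q)=1}}\G(b;q)^3e(-bk/q).
$$
Then $A_q(k)$ is real, multiplicative in $q$, and $O(q^{-1/2})$. If $(q,2k)=1$, it equals $\big(\frac{-k}{q}\big)/q$ for squarefree $q$ and vanishes otherwise. Bateman \cite{Ba} proved that for every $k\ge1$,
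\begin{equation}\label{Eq:Bateman}
r_3(k)=2\pi\sqrt k\,\Sg(k),\qquad\text{where }\ \Sg(k)=\sum_{q=1}^\infty A_q(k).
\end{equation}
In particular $\Sg(k)\ll k^\ep$. Put $a_q(n)=A_q(\ell n^2+m)$, and write $a_q(n)=\sum_{a\bmod q}\widehat a_q(a)e(an/q)$. As for the class numbers in the prime geodesic theorem (see \cite{SY}), these coefficients involve the Kloosterman sums $S(u,v;q)$. We shall use the Weil--Estermann bound $|S(u,v;q)|\le\tau(q)(u,v,q)^{1/2}q^{1/2}$; see \cite[Chapter 11]{IK}.

\begin{lem}\label{Lem:Fourier}
For all $a$ and $q$ we have $\widehat a_q(a)\ll\tau(q)q^{-3/2}$. If $(q,2\ell)=1$, then
\begin{equation}\label{Eq:Kloos}
\widehat a_q(a)=\Big(\frac{-\ell}{q}\Big)\frac{S(-m,\overline{4\ell}a^2;q)}{q^2}.
\end{equation}
\end{lem}

\begin{proof}
By definition,
$$
\widehat a_q(a)=\frac1{q^4}\sum_{(b,q)=1}\G(b;q)^3e\Big(\frac{-bm}q\Big)\sum_{n\bmod q}e\Big(\frac{-b\ell n^2-an}{q}\Big).
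$$
If $2\ell n_0\equiv a\pmod q$ for some $n_0$, the inner sum is $\G(-b\ell;q)e(\ell n_0^2\overline b/q)$. When $(q,2\ell)=1$ we have $\G(b;q)^3\G(-b\ell;q)=\big(\frac{-\ell}{q}\big)q^2$. This gives \eqref{Eq:Kloos}, and hence the bound for such $q$.

By the Chinese remainder theorem, it remains to consider $q=p^j$, where $p\mid2\ell$ and $j$ is large in terms of $\ell$ and $m$. Replacing $n$ by $n+q/(2\ell,q)$ shows that the inner sum vanishes unless $n_0$ exists. By the evaluation of quadratic Gauss sums, $q^{-2}\G(b;q)^3\G(-b\ell;q)$ is bounded and depends on $b$ only modulo $p^3$. Expanding it in additive characters, we write $q^2\widehat a_q(a)$ as a bounded linear combination of the sums $S(-m+hp^{j-3},\ell n_0^2;q)$ with $0\le h<p^3$. Each of these is $O(\tau(q)q^{1/2})$.
\end{proof}

It follows that $\sigma:=\sum_{q}\langle wa_q\rangle$ converges absolutely. It equals $\prod_p\sigma_p$, where $\sigma_2=\sum_{j\ge0}\langle wa_{2^j}\rangle$, and $\sigma_p=\sum_{j\ge0}\langle a_{p^j}\rangle=1+O(p^{-3/2})$ for odd $p$. Here $\sigma_p$ is the $p$-adic density of solutions of \eqref{Eq:Quadric}, weighted by $w(n)$ when $p=2$. The quadric is smooth and has an integer point, so every $\sigma_p$ is positive. Therefore, uniformly for odd $q$,
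\begin{equation}\label{Eq:Sigma}
\sum_{(t,q)=1}\langle wa_t\rangle=\prod_{p\nmid q}\sigma_p\asymp1.
\end{equation}

\begin{lem}\label{Lem:Trunc}
For large $X$ and $1\le Y\le X^{1/20}$ we have
$$
\frac1X\sum_{X\le n\le2X}\Big|\Sg(\ell n^2+m)-\sum_{q\le Y}a_q(n)\Big|^2\ll Y^{-2/3}.
$$
\end{lem}

\begin{proof}
Let $k=\ell n^2+m\asymp X^2$. The character $\chi=\big(\frac{-4k}{\cdot}\big)$ is non-principal, so $\sum_{u\le N}\chi(u)\ll N^{1/2}k^{3/16+\ep}$ by Burgess's bound \cite{Bu}. We detect squarefree numbers with the M\"obius function and sum by parts. This shows that the sum of $\chi(u)/u$ over the squarefree $u$ in any interval is $O(\log X)$, and is $O(X^{-1/50})$ if the interval lies beyond $X^{4/5}$. Write $q=vu$ with $v\mid(2k)^\infty$ and $(u,2k)=1$. Since $\sum_{v\mid(2k)^\infty}v^{-1/4}\ll X^\ep$, we get, uniformly in $N$,
$$
\sum_{X^{9/10}<q\le N}A_q(k)\ll X^{-1/50}\sum_{v\mid(2k)^\infty}v^{-1/2}+\log X\sum_{\substack{v\mid(2k)^\infty\\ v>X^{1/10}}}v^{-1/2}\ll X^{-1/60}.
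$$

Now let $Y\le Q<Q'\le\min(2Q,X^{9/10})$. By Lemma \ref{Lem:Fourier}, the Fourier coefficient of $\sum_{Q<q\le Q'}a_q$ at a reduced fraction with denominator $s\le 2Q$ is $O(Q^{-1/2+\ep}/s)$. The dual form of the large sieve inequality \cite[Chapter 7]{IK} then gives
$$
\sum_{X\le n\le 2X}\Big|\sum_{Q<q\le Q'}a_q(n)\Big|^2\ll(X+Q^2)Q^{-1+3\ep}.
$$
The lemma follows by applying Minkowski's inequality to the dyadic ranges of $q$.
\end{proof}

We define
\begin{equation}\label{Eq:DefR}
\Rm(x)=\sum_{1\le n\le x}w(n)r_3(\ell n^2+m)-\pi\sqrt\ell\,\sigma x^2.
\end{equation}
From \eqref{Eq:Bateman} and Lemma \ref{Lem:Trunc}, with $Y$ tending slowly to infinity, we see that $\Rm(x)=o(x^2)$. In particular, $\Rm=R_{\ell,m}$ when $w=1$.

\subsection{A lower bound for the mean square of Kloosterman sums}
The use of three large prime factors in the next proof is an idea of Fouvry and Michel \cite{FM}. The symbol $\sum^\flat$ denotes a sum over squarefree integers coprime to $2\ell m$.

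\begin{lem}\label{Lem:MeanSquare}
If $Q$ is a sufficiently large power of $2$, then
$$
\sideset{}{^\flat}\sum_{Q<q\le16Q}\frac{S(-m,\overline{4\ell};q)^2}{q^2}\gg1.
$$
\end{lem}

\begin{proof}
For squarefree $q$ coprime to $2\ell m$ and $(b,q)=1$, let $k_q(b)=S(-m\overline b,\overline{4\ell b};q)^2/q$. Then $0\le k_q\le\tau(q)^2$ and $k_{uv}(b)=k_u(bv)k_v(bu)$. The average $\kappa(q)$ of $k_q$ over the reduced residues is thus multiplicative. For $p\nmid2uv$, orthogonality gives
$$
\sum_{b=1}^{p-1}S(ub,vb;p)^2\ge p(2p-4)-(p-1)^2\ge(p-1)(p-2).
$$
Hence $\kappa(p)\ge1-2/p$, and $\sum^\flat_{D<d\le2D}\kappa(d)\gg D$ for large $D$. Katz \cite{Katz} proved that the numbers $S(1,c;p)/\sqrt p$, with $1\le c<p$, become equidistributed for the measure $\frac1{2\pi}\sqrt{4-t^2}\,dt$ as $p\to\infty$. Since $k_p(b)=S(1,-m\overline{4\ell b^2};p)^2/p$, for large $p$ we have $k_p(b)<1/100$ for at most a quarter of the reduced residues $b$.

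Take powers of two $D\in[Q^{0.01},Q^{0.02}]$, $P_1\in[Q^{0.28},Q^{0.29}]$ and $P_2\in[Q^{0.31},Q^{0.32}]$, and put $P_3=Q/(DP_1P_2)$. Consider the moduli $q=dp_1p_2p_3$, where $d\in(D,2D]$ is squarefree and coprime to $2\ell m$, and $p_i\in(P_i,2P_i]$ is prime. There are $\gg(\log Q)^3$ choices of $(D,P_1,P_2)$, and they give disjoint subsets of $(Q,16Q]$. So it suffices to prove that $\sum_qk_q(1)\gg Q/(\log Q)^3$ for each choice. We start from the minorant
\begin{equation}\label{Eq:Minorant}
k_q(1)\ge10^{-6}\,k_d(q/d)\Big(1-\sum_{i=1}^3\mathbf 1_{k_{p_i}(q/p_i)<1/100}\Big).
\end{equation}

Fix $i$, put $s=dp_i$, and let $p',p''$ be the other two primes. Then $k_d(q/d)\mathbf 1_{k_{p_i}(q/p_i)<1/100}$ is a function of $p'p''$ modulo $s$. It is bounded by $\tau(s)^2$, and its average over the reduced residues is at most $\kappa(d)/4$. We sum over $q$ and replace this function by its average. By Parseval's identity and the Cauchy--Schwarz inequality, the resulting error is at most
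\begin{equation}\label{Eq:BDH}
\Big(\sum_{s\le4DP_i}s\,\tau(s)^4\Big)^{1/2}\Big(\sum_{s=dp_i}\frac1s\sum_{\substack{\chi\bmod s\\ \chi\ne\chi_0}}\Big|\sum_{p',p''}\chi(p'p'')\Big|^2\Big)^{1/2}.
\end{equation}
Let $N=Q/(DP_i)$, and note that $DP_i\le Q^{0.42}$. Since $(p'p'',s)=1$, we may pass to primitive characters at the cost of a factor $O(\log Q)$ in the second bracket. We use the Siegel--Walfisz theorem for conductors up to a large power of $\log Q$, and the multiplicative large sieve for the others. This bounds the second bracket by $O_A(N^2(\log Q)^{-A})$ for every $A$. Hence \eqref{Eq:BDH} is $O(Q/(\log Q)^4)$.

The same argument applies without the indicator function, when the average is $\kappa(d)$. Thus \eqref{Eq:Minorant} gives
$$
\sum_qk_q(1)\ge\frac{10^{-6}}4\sum_{d,p_1,p_2,p_3}\kappa(d)+O\Big(\frac Q{(\log Q)^4}\Big)\gg\frac Q{(\log Q)^3}.\qedhere
$$
\end{proof}

\subsection{Linear relations between fractions}
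Let $Z=2^K$, where $K$ is a large integer. Let $\F$ be the set of reduced fractions $\nu=a/q$ with $1\le q\le2Z^{15}$ and $0<|\nu|\le1/Z$. We give such a fraction the weight
$$
\omega(\nu)=\frac{\tau(q)}{|a|\sqrt q}.
$$
A tuple $\bnu=(\nu_1,\dots,\nu_n)\in\F^n$ has weight $\prod_i\omega(\nu_i)$. We call it a \emph{relation} if $\nu_1+\dots+\nu_n=0$. We call it \emph{$\delta$-degenerate} if there is a set $I$ of indices with
$$
0<\Big|\sum_{i\in I}\nu_i\Big|\le\delta\min_{i\in I}|\nu_i|.
$$

\begin{lem}\label{Lem:Relations}
For each $n\ge2$ there are $C,c>0$ such that the relations in $\F^n$ have total weight $O_n(K^C)$, and for $0<\delta\le1$ the $\delta$-degenerate relations have total weight $O_n(K^C\delta^c)$.
\end{lem}

\begin{proof}
Write $\nu_i=a_i/q_i$. In a relation, a prime which divides one denominator must divide another, so $q_1\cdots q_n$ is squarefull. (This familiar observation is used, for example, in \cite{MV}.) Summing freely over the $a_i$ bounds the total weight by
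$$
O(K^n)\prod_{p\le2Z^{15}}\big(1+O_n(1/p)\big)\ll K^C.
$$
The same holds with $\tau^2$ in place of $\tau$. By the Cauchy--Schwarz inequality, it therefore suffices to prove the second assertion with $\tau$ replaced by $1$. We may assume that $\delta$ is small, and we define $\Delta$ by $\delta=\Delta^{-10n^2}$.

For $i\ne j$, let $d_{ij}=d_{ji}$ be the product of the primes which divide each of $q_i$ and $q_j$ exactly once and divide no other denominator. Then $q_i=t_i\prod_{j\ne i}d_{ij}$, where $t=t_1\cdots t_n$ is cubefull. The weight becomes
$$
t^{-1/2}\prod_i|a_i|^{-1}\prod_{i<j}d_{ij}^{-1}.
$$
We now drop all coprimality conditions, and the condition that $\bnu$ is a relation. The sum of $t^{-1/2}$ over $(t_1,\dots,t_n)$ converges, and the part with $t>\Delta$ is $O(\Delta^{-1/7})$. So we may fix the $t_i$ with $t\le\Delta$. We also fix the set $I$ and the signs of the $a_i$.

There remain $N=n+\binom n2\le n^2$ variables $|a_i|$ and $d_{ij}$. Fix those which are at most $\Delta$, and restrict each of the others to an interval $(T,2T]$ with $T=2^u\Delta$ and $u\ge0$. It is enough to show that $0<|\sum_{i\in I}\nu_i|\le\delta\min_{i\in I}|\nu_i|$ holds for a proportion $O(1/\Delta)$ of each such box.

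Rescale the free variables as $y=|a_i|/T$ or $y=T/d_{ij}$. For a random point of the box, these $y$ are independent and lie in $[1/2,2]$. Each falls in any given interval of length $8/\Delta$ with probability $O(1/\Delta)$. We can write $\nu_i=\beta_iT_iy^{(i)}$, where $y^{(i)}$ is a squarefree monomial and $T_i>0$ depends only on that monomial. The $\beta_i$ are rational numbers with $|\beta_i|\le\Delta$ and with a common denominator at most $\Delta^N$. Thus $P(y)=\sum_{i\in I}\nu_i$ has degree at most one in each variable, and we may assume that $P\ne0$. Let $\|P\|$ be the largest absolute value of its coefficients. For some $i\in I$ we have $\|P\|\ge\Delta^{-N}T_i\gg\Delta^{-N-1}|\nu_i|$ throughout the box. Our condition therefore implies that $|P(y)|<\Delta^{-N}\|P\|$.

We finish by showing, by induction on $k$, that a non-zero polynomial of this type in $k$ variables satisfies $|P(y)|<\Delta^{-k}\|P\|$ with probability $O(k/\Delta)$. This is clear for $k=0$. Write $P=P_0+y_1P_1$. By induction, $\max(|P_0|,|P_1|)\ge\Delta^{1-k}\|P\|$ outside an event of probability $O((k-1)/\Delta)$. Fix values of the other variables for which this holds. The inequality $|P|<\max(|P_0|,|P_1|)/\Delta$ is then impossible if $|P_1|<|P_0|/4$. Otherwise it confines $y_1$ to an interval of length $8/\Delta$.
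\end{proof}

We say that $T:\Z\to\mathbb R$ is \emph{$H$-admissible of degree $n$} if it has a representation
$$
T(x)=\sum_{k=0}^n\sum_{\bnu\in\F^k}\beta(\bnu)e\big((\nu_1+\dots+\nu_k)x\big),\qquad
\beta(\bnu)\ll\prod_{i=1}^k\omega(\nu_i)\min(1,H|\nu_i|),
$$
where $n$ and the implied constant are independent of $Z$ and $H$. All frequencies here are $O(1/Z)$, so two of them agree modulo $1$ only if they are equal. In particular, $\langle T\rangle$ is the sum of $\beta(\bnu)$ over the relations (including the empty one), and $\langle T\rangle\ll K^C$. Admissibility is preserved by sums, by products (with degrees adding), and by averages of translates. It is also preserved on passing to $T-\langle T\rangle$, since this just deletes the relations.

\begin{lem}\label{Lem:Mixing}
Let $T$ be $H$-admissible of degree $n$, and let $U$ be a step of length $\Lambda H$, where $\Lambda\ge1$. There are $C,c>0$, depending only on $n$, such that
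$$
\Big\langle\big(\Ex\,T(\cdot+U)-\langle T\rangle\big)^2\Big\rangle\ll K^C\Lambda^{-c}.
$$
\end{lem}

\begin{proof}
The left side is the sum of $\beta(\bnu)\overline{\beta(\bnu')}|\mu_{\Lambda H}(\xi)|^2$ over pairs of tuples with the same sum $\xi\ne0$. For each such pair, $(\bnu,-\bnu')$ is a relation. If some $|\nu_i|\le\Lambda^{-1/3}/H$, the bound for $\beta(\bnu)$ saves a factor $\Lambda^{-1/3}$ over the weight of this relation. If $|\xi|\ge\Lambda^{-2/3}/H$, then \eqref{Eq:Mu} saves at least as much. Every remaining relation is $\Lambda^{-1/3}$-degenerate. Now apply Lemma \ref{Lem:Relations}.
\end{proof}

\subsection{Two facts about the Picard group}

\begin{lem}\label{Lem:Picard}
Let $\ell=1$ and $m=-4$, and let $w(n)$ be $4$ for even $n$ and $4/3$ for odd $n$. Then $E(x)=\Rm(x)$ for $x\ge1$.
\end{lem}

\begin{proof}
The map $\gamma\mapsto\gamma\gamma^*=\left(\begin{smallmatrix}A&B\\ \overline B&C\end{smallmatrix}\right)$ sends $\Gamma$ to the positive definite Hermitian matrices over $\Z[i]$ of determinant $1$. Any such matrix is $\Gamma$-equivalent to one with $|B|^2\le A^2/2$ and $A\le C$, and these conditions force it to be the identity. So the map is onto. Its fibres have four elements, since $\mathrm{SL}(2,\Z[i])$ contains eight unitary matrices.

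Put $n=A+C=2\cosh\rho(\mathsf j,\gamma\mathsf j)$, $u_1=A-C$ and $u_2+iu_3=2B$. The matrices of trace $n$ correspond to the solutions of $u_1^2+u_2^2+u_3^2=n^2-4$ with $u_2$ and $u_3$ even. These are all the solutions if $n$ is even, and a third of them if $n$ is odd. Thus $N(x)$ equals the sum in \eqref{Eq:DefR}. The main terms agree because both $E(x)$ and $\Rm(x)$ are $o(x^2)$.
\end{proof}

\begin{lem}\label{Lem:Smooth}
Let $V$ be a fixed smooth function supported in $[1,3/2]$. Uniformly for $0\le h\le X/2$, we have
$$
\frac1X\int E(u+h)V(u/X)\,du\ll X\log\log X.
$$
\end{lem}

\begin{proof}
Let $k(\rho)=\int_{(2\cosh\rho-h)/X}^\infty V(v)\,dv$, so that
$$
\frac1X\int N(u+h)V(u/X)\,du=\sum_{\gamma\in\Gamma}k\big(\rho(\mathsf j,\gamma\mathsf j)\big).
$$
We apply the spectral expansion of this kernel \cite[Chapter 6]{EGM}. The constant eigenfunction contributes $4\pi\vol(\Gamma\backslash\mathbb H^3)^{-1}\int_0^\infty k(\rho)\sinh^2\rho\,d\rho$. This is the average of the main term in \eqref{Eq:DefE}, up to $O(\log X)$. The Picard group has no eigenvalue in $(0,1]$; see \cite[\S7.6]{EGM}. The remaining terms are therefore
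$$
\sum_{j}\widetilde k(t_j)|u_j(\mathsf j)|^2+c_\Gamma\int_{\mathbb R}\widetilde k(t)|\mathrm{Eis}(\mathsf j,it)|^2dt,
$$
where the $u_j$ are orthonormal eigenfunctions with eigenvalues $1+t_j^2>1$, $\mathrm{Eis}$ is the Eisenstein series, $c_\Gamma$ is a constant, and
$$
\widetilde k(t)=\frac{4\pi}t\int_0^\infty k(\rho)\sinh\rho\,\sin(t\rho)\,d\rho.
$$
The function $k(\rho)\sinh\rho$ is smooth, odd, and supported in $|\rho|\le\log(2X)$. It and each of its derivatives have $L^1$ norm $O(X)$. Hence $\widetilde k(t)\ll_A X\min(\log X,|t|^{-1},|t|^{-A})$. The spectral measure at $\mathsf j$ has polynomial growth, and $\mathrm{Eis}(\mathsf j,it)$ is continuous in $t$. So these terms are $O(X\log\log X)$.
\end{proof}

\section{Proof of Theorems \ref{Thm:Main} and \ref{Thm:Main2}}

Fix an integer $r\ge2$ with $2/(r+1)<\ep$. Let $0<\theta<1/300$ be sufficiently small in terms of $r$ and $\ep$. Implied constants may now depend on $r$ and $\theta$. Let $X$ be large, and choose $Z=2^K$ with $X^\theta/2<Z\le X^\theta$, so that $K\asymp\log X$. We may assume that $X$ is an integer, because all the points we construct lie in $[X,1.6X]$. Let $\mathcal I$ be the set of integers in $[X,3X/2]$, and put $\|g\|^2=X^{-1}\sum_{x\in\mathcal I}|g(x)|^2$.

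We first model the increments of $\Rm$ by a trigonometric polynomial. Let $Y=Z^{15}$, and write
$$
w(n)\sum_{s\le Y}a_s(n)=\sum_\nu b(\nu)e(\nu n),
$$
where $\nu=a/q$ runs over the reduced fractions in $(-1/2,1/2]$ with $q\le2Y$. Only those $s$ with $q\mid2s$ contribute to $b(a/q)$. So Lemma \ref{Lem:Fourier} gives $b(a/q)\ll\tau(q)q^{-3/2}$ and $b(0)=\sigma+O(Y^{-1/3})$. For $\nu\ne0$ put
$$
c(\nu)=\frac{b(\nu)\mu_{Z^2}(\nu)}{1-e(-\nu)},\qquad\text{and let}\qquad f(x)=\sum_{\nu\in\F}c(\nu)e(\nu x).
$$
Then $f$ is real-valued, and
\begin{equation}\label{Eq:Upper}
c(\nu)\ll\omega(\nu)\qquad(\nu\in\F).
\end{equation}

Suppose that $q\in(Z^3,16Z^4]$ is squarefree and coprime to $2\ell m$. If $s$ contributes to $b(1/q)$, write $s=s_1t$ with $q\mid s_1\mid q^\infty$ and $(t,q)=1$. Its contribution is $\widehat a_{s_1}(s_1/q)\langle wa_t\rangle$. A Kloosterman sum modulo $p^j$ with $j\ge2$ vanishes when $p$ divides exactly one of its arguments. So by \eqref{Eq:Kloos} only $s_1=q$ matters, and \eqref{Eq:Sigma} gives $|b(1/q)|\asymp|S(-m,\overline{4\ell};q)|/q^2$. Since $\mu_{Z^2}(1/q)=1+o(1)$, Lemma \ref{Lem:MeanSquare} shows that
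\begin{equation}\label{Eq:Lower}
\sum_{Q<q\le16Q}|c(1/q)|^2\gg1\quad\text{for every power of two }Q\in[Z^3,Z^4].
\end{equation}

Let $U_0$ be a step of length $Z^2$, and put $\Rm^*(x)=\Ex\,\Rm(x+U_0)$. We claim that for $x\in\mathcal I$ and integers $0\le h\le2Z^4$,
\begin{equation}\label{Eq:Model}
\Rm^*(x+h)-\Rm^*(x)=2\pi\sqrt\ell\,x\big(f(x+h)-f(x)+\psi_h(x)\big),\quad\text{where }\|\psi_h\|\ll Z^{-1/2}.
\end{equation}
Indeed, for $x<n\le x+3Z^4$, formula \eqref{Eq:Bateman} gives
$$
\Rm(n)-\Rm(n-1)=2\pi\sqrt\ell\,x\big(w(n)\Sg(\ell n^2+m)-\sigma\big)+O(Z^5).
$$
We sum this over $x+U_0<n\le x+h+U_0$ and take expectations. The last term contributes $O(Z^9/X)$ to $\psi_h$. By Lemma \ref{Lem:Trunc}, truncating the singular series at $Y$ and replacing $\sigma$ by $b(0)$ contribute $O(Z^4Y^{-1/3})=O(1/Z)$ to $\|\psi_h\|$. What remains is $\sum_{\nu\ne0}c(\nu)\big(e(\nu(x+h))-e(\nu x)\big)$. By \eqref{Eq:Mu} we have $\sum_{|\nu|>1/Z}|c(\nu)|^2\ll K^4/Z^2$, so the large sieve shows that the frequencies outside $\F$ contribute $O(K^2/Z)$. This proves \eqref{Eq:Model}.

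The next proposition provides the weight which detects large values of $f$.

\begin{pro}\label{Pro:Walk}
Let $f(x)=\sum_{\nu\in\F}c(\nu)e(\nu x)$ be any real-valued function satisfying \eqref{Eq:Upper} and \eqref{Eq:Lower}. On a suitable finite probability space, there are an integer-valued random variable $h\in[0,2Z^4]$ and random variables $\Phi_x\ge0$, for $x\in\mathcal I$, such that:
\begin{itemize}
\item[1.] $\Ex\,\Phi_x=1$ and $\Ex\,\Phi_x^2\le Z^{1/2}$ for every $x\in\mathcal I$.
\item[2.] The quantity $\Ex\big[(\Phi_x-1)f(x+h)\big]$ is non-negative for every $x\in\mathcal I$, and is $\gg K^{(r-1)/(r+1)}$ for all but $o(X)$ of these $x$.
\end{itemize}
\end{pro}

\begin{proof}
\emph{The walk.} Let $M$ be the largest integer with $2(2M)^{r-1}M^2\le K$, so that $M\asymp K^{1/(r+1)}$. Put $L_s=(2M)^{s-1}M^2$ for $0\le s\le r$. We define a \emph{block of order $s$ and height $t$}, which is a finite sequence of independent steps, by recursion.
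\begin{itemize}
\item A block of order $1$ is a single step of length $2^{t+2L_1}$. We call this step \emph{active}.
\item A block of order $s\ge2$ is a step of length $2^{t+2L_s}$, followed by $M$ blocks of order $s-1$ with heights $t+2iL_{s-1}$, for $i=M-1,\dots,1,0$.
\end{itemize}
The lengths in a block are strictly decreasing powers of two in $(2^t,2^{t+2L_s}]$, and all but the first are at most $2^{t+L_s}$. A block of order $s$ has $M^{s-1}$ active steps.

Let $U_1,\dots,U_N$ be a block of order $r$ and height $3K$. Its lengths lie in $(Z^3,Z^4]$, so $h:=U_1+\dots+U_N\le2Z^4$. Put
$$
x_j=x+U_1+\dots+U_j\qquad\text{and}\qquad f_j(y)=\Ex f(y+U_{j+1}+\dots+U_N).
$$
Then $f_N=f$ and $f_{j-1}(y)=\Ex f_j(y+U_j)$.

\emph{One active step.} Let $U=U_j$ be active, with height $t$. Put $\Lambda=2^{L_1}$ and $Q=2^t\Lambda$, so that $U$ has length $H=\Lambda Q$. Write $f_j(y)=\sum_{\nu\in\F}c_j(\nu)e(\nu y)$, where $|c_j(\nu)|\le|c(\nu)|$, and define
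$$
G(y)=\sum_{Q<q\le16Q}\ \sum_{\nu=\pm1/q}c_j(\nu)e(\nu y),\qquad W=(1+G)^2,\qquad v=\langle G^2\rangle.
$$
The later steps add up to at most $2Q/\Lambda$, so $c_j(\nu)=(1+o(1))c(\nu)$ at the frequencies of $G$. Hence $v\gg1$ by \eqref{Eq:Lower}. Also $\langle W\rangle=1+v$. Consider the three functions
$$
T_1(y)=\Ex\,W(y+U),\qquad T_2(y)=\Ex\,W(y+U)^2,
$$
$$
T_3(y)=\Ex\big[f_j(y+U)W(y+U)\big]-f_{j-1}(y)T_1(y).
$$
Since $W^2$ is $Q$-admissible of degree $4$, we have $\langle T_2\rangle\ll K^C$. Moreover,
$$
\langle T_3\rangle=\sum_{\nu\in\F}c_j(\nu)\big(1-|\mu_H(\nu)|^2\big)\big\langle(2G+G^2)\,e(\nu\,\cdot)\big\rangle.
$$
By \eqref{Eq:Mu}, the term $2G$ contributes $(2+o(1))v$.

The term $G^2$ involves the non-zero fractions $\nu=a/q=\pm1/q_1\pm1/q_2$ with $q_1,q_2\in(Q,16Q]$. Here $|a|Q/2\le q\ll Q^2$, so $\omega(\nu)\omega(1/q_1)\omega(1/q_2)\le Q^{-3/2+o(1)}|a|^{-3/2}$. Write $q_i=de_i$ with $d=(q_1,q_2)$. Then $e_2\pm e_1=\pm ag$ for some $g\mid d$. Counting the triples $(d,g,e_1)$ shows that each $a$ arises from $O(Q(\log Q)^2)$ pairs $(q_1,q_2)$. So $G^2$ contributes $O(Q^{-1/3})$, and
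\begin{equation}\label{Eq:MeanGain}
\langle T_3\rangle=(2+o(1))v.
\end{equation}

We measure the deviation of these functions from their means by
$$
B_1=\sum_{i=1}^3\big(T_i-\langle T_i\rangle\big)^2.
$$
We claim that $B_1$ is $H$-admissible of degree $8$, and that for some $C,c>0$,
\begin{equation}\label{Eq:B1}
\langle B_1\rangle\ll K^C\Lambda^{-c}.
\end{equation}
For the terms with $i=1,2$ this follows from Lemma \ref{Lem:Mixing}, applied to $W$ and $W^2$. For $i=3$, write $W(y)-\langle W\rangle=\sum_{\bnu}\beta(\bnu)e(\zeta y)$, where $\bnu$ runs over the tuples of one or two frequencies of $G$ with sum $\zeta\ne0$. Then
$$
T_3(y)=\sum_{\nu_0\in\F}\sum_{\bnu}c_j(\nu_0)\beta(\bnu)\big[\mu_H(\nu_0+\zeta)-\mu_H(\nu_0)\mu_H(\zeta)\big]e\big((\nu_0+\zeta)y\big).
$$
The bracket is $O(\min(1,H|\nu_0|))$, so $T_3$ is $H$-admissible of degree $3$. Consider a term with $\xi=\nu_0+\zeta\ne0$. There are three cases.
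\begin{itemize}
\item If $|\zeta|\le\Lambda^{-1/3}/Q$, then $\bnu$ is $16\Lambda^{-1/3}$-degenerate.
\item If $|\zeta|>\Lambda^{-1/3}/Q$ and $|\xi|\le\Lambda^{-2/3}/Q$, then $|\nu_0|\ge\Lambda^{-1/3}/(2Q)$, and $(\nu_0,\bnu)$ is $2\Lambda^{-1/3}$-degenerate.
\item Otherwise the bracket is $O(\Lambda^{-1/3})$, by \eqref{Eq:Mu}.
\end{itemize}
We expand $\langle(T_3-\langle T_3\rangle)^2\rangle$ as a sum over relations, as in the proof of Lemma \ref{Lem:Mixing}. Lemma \ref{Lem:Relations} then gives \eqref{Eq:B1}.

\emph{Deviations of higher order.} Keep the same active step, and let $\B_1\subset\dots\subset\B_r$ be the blocks of orders $1,\dots,r$ which contain it. For $2\le s\le r$, let $h_s$ be the sum of the steps of $\B_s$ which precede $\B_{s-1}$. Define
\begin{equation}\label{Eq:DefBs}
B_s(y)=\big(\Ex\,B_{s-1}(y+h_s)-\langle B_{s-1}\rangle\big)^2.
\end{equation}
By induction, $B_s$ is $H$-admissible of degree $2^{s+2}$. The first step of $\B_s$ has length at least $2^{L_s}H$. We average $B_{s-1}$ over the other steps in $h_s$, and then apply Lemma \ref{Lem:Mixing} to this first step. This gives $\langle B_s\rangle\ll K^C2^{-cL_s}$, where $C$ and $c$ now depend on $r$. As $L_1/\log K\to\infty$, there is a constant $0<c_0<1$, depending only on $r$, such that
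\begin{equation}\label{Eq:Bs}
\langle B_s\rangle\le\eta_s:=2^{-c_0L_s}\qquad(1\le s\le r).
\end{equation}
We also put $\eta_0=2^{-c_0L_0}=o(1)$. All these estimates are uniform in the choice of the active step.

\emph{The weight.} Call $y$ \emph{good} for the active step $U_j$ if the function $B_1$ attached to that step satisfies $B_1(y)\le\eta_0^2$. In this case put $\phi_j(y,u)=W(y+u)/T_1(y)$. If $y$ is not good, or if $U_j$ is not active, put $\phi_j(y,u)=1$. For every $j$ and $y$ we then have
$$
\phi_j\ge0,\qquad\Ex\,\phi_j(y,U_j)=1,\qquad\Ex\,\phi_j(y,U_j)^2\le D,
$$
where $D=K^{O(1)}$. We define
$$
\Phi_x=\prod_{j=1}^N\phi_j(x_{j-1},U_j).
$$
Taking expectations in $U_N,\dots,U_1$ in turn gives $\Ex\,\Phi_x=1$ and $\Ex\,\Phi_x^2\le D^{M^{r-1}}=Z^{o(1)}$. This proves part 1.

Let $\mathbb P_x$ be the probability measure with density $\Phi_x$. Under $\mathbb P_x$, the sequence $(x_j)$ is a Markov chain whose $j$th step has density $\phi_j(x_{j-1},\cdot)$. Given $x_{j-1}=y$, the $\mathbb P_x$-expectation of $f_j(x_j)-f_{j-1}(x_{j-1})$ is zero, unless $U_j$ is active and $y$ is good. In that case, by \eqref{Eq:MeanGain}, it equals
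$$
\frac{T_3(y)}{T_1(y)}=\frac{(2+o(1))v}{1+v}\gg1.
$$
Summing over $j$, we obtain
\begin{equation}\label{Eq:Telescope}
\Ex\big[(\Phi_x-1)f(x+h)\big]\ge c_1\sum_{U_j\text{ active}}\mathbb P_x(x_{j-1}\text{ is good for }U_j)
\end{equation}
for some constant $c_1>0$.

\emph{Most positions are good.} Fix an active step again, with its blocks $\B_s$ and functions $B_s$. Let $y_s$ be the position of the walk just before $\B_s$ begins, so that $y_r=x$. Let $\mathcal E_s$ be the event $B_s(y_s)>\eta_{s-1}^2$. We need to show that $\mathcal E_1$ is unlikely.

Let $1\le s<r$, and condition on a value $y_{s+1}=y$ for which $\mathcal E_{s+1}$ fails. By \eqref{Eq:DefBs} and \eqref{Eq:Bs} we have $\Ex\,B_s(y+h_{s+1})\le2\eta_s$. So for the unbiased walk, $\mathcal E_s$ has conditional probability at most $2\eta_s/\eta_{s-1}^2$. There are at most $M^s$ active steps between $y_{s+1}$ and $y_s$, so the product of their densities has second moment at most $D^{M^s}$. The Cauchy--Schwarz inequality now yields
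$$
\mathbb P_x(\mathcal E_s)\le\mathbb P_x(\mathcal E_{s+1})+\big(2D^{M^s}\eta_s/\eta_{s-1}^2\big)^{1/2}.
$$
The last term is $o(1)$, because $L_{s-1}=L_s/(2M)$ and $M^s\log D\ll L_s(\log K)/M$. Hence $\mathbb P_x(\mathcal E_1)=o(1)$ unless $B_r(x)>\eta_{r-1}^2$.

The non-zero frequencies of $B_r$ are at distance at least $Z^{-O_r(1)}$ from the integers, and the absolute values of its coefficients add up to at most $Z^{O_r(1)}$. These exponents do not depend on $\theta$. If $\theta$ is small enough, it follows that
$$
\frac1X\sum_{x\in\mathcal I}B_r(x)\ll\langle B_r\rangle+X^{-1/2}\ll\eta_r.
$$
So $B_r(x)>\eta_{r-1}^2$ holds for only $o(X)$ values of $x\in\mathcal I$. We conclude that $\sum_{x\in\mathcal I}\mathbb P_x(\mathcal E_1)=o(X)$, uniformly in the active step. By Markov's inequality, the sum in \eqref{Eq:Telescope} is at least $M^{r-1}/2$ for all but $o(X)$ values of $x\in\mathcal I$. This proves part 2.
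\end{proof}

For each choice of sign, we apply Proposition \ref{Pro:Walk} to $\pm f$ and denote the weights by $\Phi^\pm_x$. Put
$$
\mathcal D^\pm(x)=\pm\,\Ex\big[(\Phi_x^\pm-1)\Rm^*(x+h)\big].
$$
Since $\Ex(\Phi_x^\pm-1)=0$, the identity \eqref{Eq:Model} gives
\begin{equation}\label{Eq:Transfer}
\frac{\mathcal D^\pm(x)}{2\pi\sqrt\ell\,x}=\pm\,\Ex\big[(\Phi^\pm_x-1)f(x+h)\big]\pm\Ex\big[(\Phi^\pm_x-1)\psi_h(x)\big].
\end{equation}
By part 1 of the proposition, the square of the last term is at most $Z^{1/2}\,\Ex\,\psi_h(x)^2$. Hence this term has norm $O(Z^{-1/4})$. Let $V\ge0$ be a fixed smooth function of integral $1$ supported in $[1,3/2]$. Part 2 of the proposition and \eqref{Eq:Transfer} now show that
\begin{equation}\label{Eq:Final}
\frac1X\int\mathcal D^\pm(\lfloor u\rfloor)V(u/X)\,du\ge c_2X(\log X)^{(r-1)/(r+1)}
\end{equation}
for some constant $c_2>0$. Recall that $(r-1)/(r+1)>1-\ep$.

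\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Choose $\ell$, $m$ and $w$ as in Lemma \ref{Lem:Picard}, so that $\Rm=E$. Since $N(u)=N(\lfloor u\rfloor)$, we have $E(\lfloor u\rfloor)=E(u)+O(X)$ for $X\le u\le2X$. Applying Lemma \ref{Lem:Smooth} for each value of $h+U_0$, we get
$$
\frac1X\int\Ex\,\Rm^*(\lfloor u\rfloor+h)\,V(u/X)\,du\ll X\log\log X.
$$
Together with \eqref{Eq:Final}, this gives
$$
\pm\frac1X\int\Ex\big[\Phi^\pm_{\lfloor u\rfloor}\Rm^*(\lfloor u\rfloor+h)\big]V(u/X)\,du\ge2X(\log X)^{1-\ep}
$$
for large $X$. The left side is an average of $\pm E(n)$ over integers $n\in[X,1.6X]$, with non-negative weights of total mass $1$. So for each sign, some such $n$ satisfies $\pm E(n)\ge2X(\log X)^{1-\ep}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main2}]
Take $w=1$, so that $\Rm=R_{\ell,m}$. By \eqref{Eq:Final}, there is an $x\in\mathcal I$ with $\mathcal D^+(x)\ge2X(\log X)^{1-\ep}$. Now $\mathcal D^+(x)$ is the difference of two weighted averages of $\Rm$ over the integers in $[x,x+3Z^4]$. Hence two of these integers satisfy $\Rm(X_1)-\Rm(X_2)\ge\mathcal D^+(x)$. Finally, $|X_1-X_2|\le3Z^4\le X^\ep$ by our choice of $\theta$.
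\end{proof}

\end{document}
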